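# Capillary unduloids: from the cylinder to a chain of balls, and classification in a strip

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $b,\kappa,c>0$ and $N=n+1\ge2$, and put $T(p)=p/\sqrt{1+|p|^2}$. We study the overdetermined capillary problem

$$
\operatorname{div}T(\nabla u)=bu\ \text{ in }\Omega,\qquad u=c,\quad \partial_\nu u=\kappa\ \text{ on }\partial\Omega. \tag{P}
$$

A *solution* is a connected open $C^2$ set $\Omega\subsetneq\mathbb R^N$ together with a function $u\in C^2_{\rm loc}(\overline\Omega)$ satisfying (P). Nothing is assumed at infinity.

**Known results.** Bounded solutions are balls, by Serrin [Se]. Lian and Sicbaldi [LS] proved that, for $N=2$, a local curve of periodic solutions bifurcates from a flat strip. Their domains are small perturbations of the strip, and $c$ is allowed to vary along the curve.

For semilinear equations, local bifurcation from cylinders is known in all dimensions [Si, SS, FMW, RSW]. The global picture is known for the torsion equation $\Delta u+2=0$ in the plane:

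- Dávila, del Pino, Musso and Wheeler [DDMW] constructed bands close to a chain of discs.
- Cerezo, Fernández and Mira [CFM] found an explicit family joining the strip to that chain.
- Hauswirth and Mira [HM] proved that there are no other bands.

The last two papers use complex analysis and integrable systems specific to that equation. To my knowledge, no global result was known for (P). In dimension $N\ge3$, I know of no overdetermined problem of this type for which a branch had been followed from the cylinder to a chain of balls.

**New results.** Put

$$W_0=\sqrt{1+\kappa^2},\qquad c_\infty=\sqrt{2(1-1/W_0)/b}.$$

For $c>c_\infty$ and $m\ge1$, there is exactly one radius $R_m$ such that (P) is solvable in the ball of that radius in $\mathbb R^m$. Every positive radius arises for some $c$ (Lemma 3).

Write points as $(x,t)\in\mathbb R^n\times\mathbb R$, with $r=|x|$. A *periodic tube* is a solution with $\Omega=\{r<h(t)\}$, where $h$ is positive, periodic and $C^2$. It is an *unduloid* if $h$ is even and $2L$-periodic, with $h'<0$ on $(0,L)$. Its *neck* is $a=h(L)$ and its *bulge* is $M=h(0)$.

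**Theorem A (all dimensions).** *Let $n\ge1$ and $c>c_\infty$.*

1. *There is a continuous path*
$$[0,\infty)\ni s\mapsto (L_s,\,h_s(L_s\,\cdot))\in(0,\infty)\times C^{2,\alpha}(\mathbb R/2\mathbb Z)$$
*such that $h_0\equiv R_n$ and $h_s$ is an unduloid for every $s>0$, always with the same $b,\kappa,c$.*
2. *The necks tend to $0$ as $s\to\infty$. The necks of unduloids are exactly the numbers in $(0,R_n)$.*
3. *Along any sequence of unduloids with $a\to0$, we have $L\to R_N$ and $h\to\sqrt{R_N^2-t^2}$ in $C^\infty_{\rm loc}(-R_N,R_N)$. Thus the path ends at a chain of tangent balls.*

*The hypothesis on $c$ is sharp: if $c\le c_\infty$, no solution lies between two parallel hyperplanes.*

**Theorem B (classification in the plane).** *Let $N=2$ and $c>c_\infty$. Up to a rigid motion, every unbounded solution contained in a strip belongs to the path of Theorem A.*

*For each $a\in(0,R_1)$ there is exactly one unduloid with neck $a$, and it depends continuously on $a$. As $a$ decreases from $R_1$ to $0$, its bulge increases strictly from $R_1$ to $R_2$.*

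Theorem B assumes no periodicity, symmetry or topological type. In particular, the domains of [LS] are the nearly flat members of these families. I do not prove uniqueness for $N\ge3$, and I do not treat planar domains that lie in no strip.

Below, $C$ denotes constants depending only on $n,b,\kappa,c$, unless indicated otherwise.

## 2. Preliminaries

The following comparison principle is due to Finn and Hwang [FH].

**Lemma 1.** *Let $O\subset\mathbb R^N$ be open and $u_1,u_2\in C^2(O)\cap C(\overline O)$. Suppose that*
$$\operatorname{div}T(\nabla u_1)-bu_1\ge\operatorname{div}T(\nabla u_2)-bu_2\ \text{ in }O,\qquad u_1\le u_2\ \text{ on }\partial O.$$
*Then $u_1\le u_2$ in $O$.*

*Proof.* Let $d=(u_1-u_2-\varepsilon)_+$ and test with $d^N\eta^{N+1}$, where $\eta$ is a cutoff at scale $\rho$. Since $T$ is monotone and $|T|\le1$,
$$b\int (d\eta)^{N+1}\le 2(N+1)\int(d\eta)^N|\nabla\eta|.$$
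Hölder's inequality gives $\int(d\eta)^{N+1}\le C\int|\nabla\eta|^{N+1}\le C/\rho$. Let $\rho\to\infty$ and then $\varepsilon\to0$. ∎

Consequently $u$ is determined by $\Omega$ and inherits its symmetries. By the strong maximum principle, $0<u<c$ in $\Omega$.

**Lemma 2.** *Suppose that $v<0$ and $\operatorname{div}T(\nabla v)=\beta_0+\beta_1v$ in $D\cap B_2$, and that $v=0$, $\partial_\nu v=\kappa$ on $\partial D\cap B_2$.*

*(a) If $\partial D$ and $v$ are $C^{1,\alpha}$ up to the boundary, then they are real analytic up to the boundary.*

*(b) Suppose also that $|\nabla v|\le\kappa$ and $|D^2v|,|\beta_0|,|\beta_1|\le\Lambda$. Then $|D^lv|\le C(l,\Lambda)$ in $D\cap B_1$ for $l\ge1$. Through each point of $\partial D\cap B_1$ passes a piece of $\partial D$ that is a graph of uniform size with uniform bounds. A one-sided neighbourhood of this graph, of uniform size, lies in $D$.*

*Proof.* We use the hodograph transform of [KN]. Where $\partial v/\partial y_N>0$, define $Z$ by $v(y',Z(y',z))=z$. The functions $v$ and $Z$ describe the same hypersurface, and the problem becomes

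$$
\operatorname{div}T(\nabla Z)=-(\beta_0+\beta_1z)\quad(z<0),\qquad T(\nabla Z)\cdot e_z=1/W_0\quad(z=0). \tag{2.1}
$$

If $Z\in C^{1,\alpha}$, its tangential difference quotients solve linear conormal problems with $C^\alpha$ coefficients. Schauder estimates and the equation give $Z\in C^{2,\alpha}$, and then $Z\in C^\infty$, with bounds. Analyticity follows from [KN]. This proves (a).

In (b), the second fundamental form of $\partial D$ is bounded by $\Lambda/\kappa$. So the sheet through a boundary point with normal $e_N$ is a graph of uniform size and small slope. Move from this graph in the direction $-e_N$. The inequality $\partial v/\partial y_N\ge\kappa/2$ persists for a uniform distance, so $v$ decreases and no other boundary point is met. This gives the one-sided neighbourhood, in which $Z$ is bounded in $C^2$. Apply the estimates for (2.1) there, and interior estimates elsewhere. ∎

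We record two consequences.

**(U)** *Two solutions that agree on an open set coincide.* By analyticity they agree on a component $O$ of $\Omega_1\cap\Omega_2$. Both then equal $c$ on $\partial O$. Hence $\partial O$ misses $\Omega_1$ and $\Omega_2$, and $\Omega_1=O=\Omega_2$.

**(T)** *Two solutions with $\Omega_1\subset\Omega_2$ and a common boundary point coincide.* Lemma 1 gives $u_2\le u_1$ in $\Omega_1$, and the gradients agree at the common point. Apply Hopf's lemma and (U).

### The linearised problem

Put $W=\sqrt{1+|\nabla u|^2}$, $A=DT(\nabla u)$ and $\mathcal L\psi=\operatorname{div}(A\nabla\psi)-b\psi$. On $\partial\Omega$ put $q=u_{\nu\nu}/\kappa$. There $A\nu=W_0^{-3}\nu$. Also $D^2u\,\nu=u_{\nu\nu}\nu$, because $|\nabla u|$ is constant on $\partial\Omega$. So every directional derivative $u_e$ satisfies

$$\mathcal Lu_e=0,\qquad \partial_\nu u_e=qu_e. \tag{2.2}$$

If $u=u(r,t)$, then for $r>0$

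$$\mathcal Lu_r=\frac{n-1}{Wr^2}\,u_r,\qquad\partial_\nu u_r=qu_r. \tag{2.3}$$

Hopf's lemma and the Robin condition give the following local fact.

**(H)** *A nonnegative, nontrivial solution of (2.2) or (2.3) is positive up to $\partial\Omega$.*

For $\phi$ with compact support in $\overline\Omega$, set
$$Q(\phi)=\int_\Omega (A\nabla\phi\cdot\nabla\phi+b\phi^2)-W_0^{-3}\int_{\partial\Omega}q\phi^2.$$
Suppose that $\mathcal L\psi=V\psi$, $\partial_\nu\psi=q\psi$ and $\psi>0$ on the support of $\phi$. Multiplying by $\phi^2/\psi$ and integrating gives

$$Q(\phi)+\int_\Omega V\phi^2=\int_\Omega\psi^2A\nabla(\phi/\psi)\cdot\nabla(\phi/\psi)\ge0. \tag{2.4}$$

### Balls and cylinders

Write $\gamma=\kappa/W_0$.

**Lemma 3.** *(a) For $c>c_\infty$, there is exactly one $R_m$ such that (P) has a solution $U_m(r)$ in $B_{R_m}\subset\mathbb R^m$. Every positive radius arises for some $c>c_\infty$.*

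*(b) For $c>c_\infty$, no unbounded solution in $\mathbb R^N$ contains an open ball of radius $R_N$.*

*(c) For $c\le c_\infty$, no solution lies between two parallel hyperplanes.*

*Proof.* (a) Solve the radial equation with $U(0)=u_0>0$ and $U'(0)=0$, and put $S=U'/\sqrt{1+U'^2}$. Then $(r^{m-1}S)'=br^{m-1}U$, so $U$ increases and
$$bu_0r/m\le S\le bUr/m,\qquad S'=bU-(m-1)S/r\ge bU/m.$$
Hence $S$ reaches $\gamma$ at a radius $R\le m\gamma/(bu_0)$, which depends continuously on $u_0$. Since $\int_0^RS'U'=1-1/W_0$, we obtain
$$U(R)^2-u_0^2=c_\infty^2+\frac{2(m-1)}b\int_0^R\frac{SU'}r\,dr\le mc_\infty^2.$$

Let $u_0\to0$. Gronwall's inequality, applied to $U'\le W_0brU$, shows that $U\to0$ locally uniformly and $R\to\infty$. For each fixed $\rho$, the last integral is at most $bU(\rho)^2+U(R)/\rho$. Thus $U(R)\to c_\infty$.

As $u_0\to\infty$, we have $U(R)\to\infty$ and $R\to0$. This proves the existence statements. Uniqueness follows from (T).

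(b) Translate the ball until it touches $\partial\Omega$, and apply (T).

(c) Suppose $\Omega\subset\{0<x_1<d\}$. Let $V$ be the positive decreasing solution on $[0,\infty)$ of
$$1-(1+V'^2)^{-1/2}=bV^2/2,\qquad V(0)=c.$$
It solves the one-dimensional capillary equation, and $|V'(0)|\le\kappa$. Lemma 1 gives $u\ge V(x_1)\ge V(d)$.

By continuous dependence for ODEs, for large $\rho$ there is a decreasing radial solution $v$ on an annulus of radii $\rho$ and $\rho+d+1$, with
$$v(\rho)=c,\qquad |v'(\rho)|<\kappa,\qquad v(\rho+d+1)<V(d).$$
Place the inner ball so that it touches $\Omega$ from outside. Lemma 1 gives $v\le u$ in the part of $\Omega$ inside the annulus. At the contact point this forces $\kappa\le|v'(\rho)|$, a contradiction. ∎

From now on $c>c_\infty$. Consider the cylinder $B_R\times\mathbb R\subset\mathbb R^{m+1}$, with $R=R_m$ and $u=U=U_m$. For $k\ge0$ define
$$\sigma(k)=\min_{\Psi(R)=1}\int_0^R\Big(W^{-3}\Psi'^2+\big(b+k^2/W\big)\Psi^2\Big)r^{m-1}dr-W_0^{-3}qR^{m-1}.$$
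The minimiser $\Psi_k$ is positive and satisfies $\mathcal L(\Psi_k\cos kt)=0$. Moreover $\sigma(k)=W_0^{-3}R^{m-1}(\Psi_k'(R)-q)$.

**Lemma 4.** *The function $\sigma$ has exactly one zero $k_*$, and $k_*>0$. On the cylinder, $Q(\phi)<0$ for some smooth compactly supported $\phi$.*

*Proof.* The function $\sigma$ is continuous, strictly increasing and tends to $\infty$. By (2.3),
$$\big[r^{m-1}W^{-3}(U''\Psi_0-U'\Psi_0')\big]'=(m-1)r^{m-3}W^{-1}U'\Psi_0.$$
If $m=1$, the bracket is constant and is positive at $0$. If $m\ge2$, it vanishes at $0$ and increases strictly. In both cases $\kappa q=U''(R)>\kappa\Psi_0'(R)$, so $\sigma(0)<0$.

For the last statement, take $\phi=\Psi_0(r)\chi(\varepsilon t)$ with $\chi$ a cutoff and $\varepsilon$ small. ∎

## 3. A priori estimates

In a periodic tube, the maximum principle for (2.2) gives $|\nabla u|\le\kappa$. Hence $W_0^{-3}I\le A\le I$. Applied to $u_{x_1}$ in $\{x_1>0\}$, it also gives $u_r>0$ for $r>0$.

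The next proof uses the angle of the gradient, as in Farina [Fa], and the cancellation of boundary terms observed in [FV].

**Lemma 5.** *Every periodic tube satisfies $|D^lu|\le C_l\min(r,1)^{1-l}$ for all $l\ge1$.*

*Proof.* For $r>0$, write $(u_r,u_t)=\varrho(\cos\vartheta,\sin\vartheta)$ with $\varrho>0$ and $|\vartheta|<\pi/2$. Then $\varrho^2\nabla\vartheta=u_r\nabla u_t-u_t\nabla u_r$. By (2.2) and (2.3),
$$\operatorname{div}(\varrho^2A\nabla\vartheta)=-\frac{n-1}{Wr^2}u_ru_t,\qquad \partial_\nu\vartheta=0.$$
Test with $\vartheta\eta^2$, where $\eta(r,t)$ has compact support in $\{r>0\}$. This gives
$$\int_\Omega\varrho^2|\nabla\vartheta|^2\eta^2\le C\int_\Omega(|\nabla\eta|^2+r^{-2}\eta^2).$$

Let $e=\nabla u/\varrho$, and let $e^\perp$ be its rotation by a right angle in the $(r,t)$-plane. Then $\varrho|\nabla\vartheta|=|D^2u\,e^\perp|$. The equation reads
$$W^{-3}u_{ee}+W^{-1}\big(u_{e^\perp e^\perp}+(n-1)u_r/r\big)=bu,$$
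so it controls $u_{ee}$. The remaining nonzero entries of $D^2u$ equal $u_r/r$. Therefore

$$\int_\Omega|D^2u|^2\eta^2\le C\int_\Omega\big(|\nabla\eta|^2+(1+r^{-2})\eta^2\big). \tag{3.1}$$

Let $K=\max_{\overline\Omega}\min(r,1)|D^2u|$ be attained at $p$, and suppose $K\ge4$. Put $\delta=\frac12\min(r(p),1)$ and $\mu=|D^2u(p)|$, so that $\mu\delta=K/2$. Let $E$ be the part of $\{0<r<h(t)\}$ within distance $1/\mu$ of $p$ in the $(r,t)$-plane.

In (3.1), take the planar logarithmic cutoff centred at $p$ between the radii $1/\mu$ and $\delta$. The weight $r^{n-1}$ is comparable to a constant on its support. We obtain
$$\iint_E|D^2u|^2\,dr\,dt\le \frac{C}{\log(K/2)}.$$

On the other hand, $|D^2u|\le2\mu$ in $\Omega\cap B_\delta(p)$. So Lemma 2(b) applies to $v(y)=\mu\,(u(p+y/\mu)-c)$, and $|D^2v(0)|=1$. Thus $|D^2v|\ge\frac12$ on a ball of uniform radius, contained in $B_1$ and in the rescaled domain. The planar integral of $|D^2u|^2$ is scale invariant, so $\iint_E|D^2u|^2\ge1/C$.

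Hence $K\le C$. The bounds for $l\ge3$ follow from Lemma 2(b) at the scale $\min(r,1)/4$. ∎

In particular, the profile curve $r=h(t)$ has curvature at most $C/\min(r,1)$. Near the axis, interior estimates bound all derivatives of $u$ on ranges of $t$ where $h$ is bounded below.

**Lemma 6.** *Consider a periodic tube with $h$ even, $2L$-periodic and nonconstant, and with $h'\le0$ on $[0,L]$. Then it is an unduloid, $u_t>0$ in $\overline\Omega\cap\{0<t<L\}$, and $h''(0)<0<h''(L)$. Moreover,*

$$a<R_n<M,\qquad \min(h(t),t)<R_N\quad(0\le t\le L). \tag{3.2}$$

*Proof.* The function $\psi=u_t$ vanishes for $t=0$ and $t=L$. On $\partial\Omega$ it equals $-\kappa h'/\sqrt{1+h'^2}$. By the maximum principle and (H), $\psi>0$ for $0<t<L$, up to $\partial\Omega$. So $h'<0$ there.

Near $(r,t)=(M,0)$, the function $\psi$ is analytic and odd in $t$. Hence
$$\psi=t\big(\alpha_0+\alpha_1(r-M)\big)+\text{terms of degree at least }3,\qquad \alpha_0=-\kappa h''(0).$$
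Suppose $\alpha_0=0$. The Robin condition then forces $\alpha_1=0$. So the leading homogeneous part of $\psi$ has degree at least $3$, and it is harmonic after rescaling the two axes. It therefore changes sign in the quadrant $\{r<M,\ t>0\}$, a contradiction. The same argument applies at $t=L$.

If $a\ge R_n$ or $M\le R_n$, translate the cylinder of radius $R_n$ in an $x$-direction until the boundaries touch. This contradicts (T). Finally, $B_{h(t)}\times(-t,t)\subset\Omega$, so Lemma 3(b) gives the last inequality. ∎

For an unduloid, let $g:[a,M]\to[0,L]$ be the inverse of $h$. Extend it by $g=L$ on $[0,a]$. The next estimate excludes long thin necks. The divergence theorem is used in a related way in [HM, §2].

**Lemma 7.** *There is $r_0=r_0(n,b,\kappa,c)\in(0,R_n]$ such that every unduloid satisfies*
$$L-g(r)\le C(\sqrt{ar}+r^2)\qquad(0<r\le r_0).$$

*Proof.* Let $a<r\le R_n$ and $J=\int_{g(r)}^Lnh^{n-1}dt$. Integrate the equation over $\Omega\cap\{g(r)<t<L\}$. The flux density of $T(\nabla u)$ equals $\gamma$ on $\partial\Omega$, vanishes on $t=L$, and has absolute value at most $\gamma$ on $t=g(r)$. Since $u\le c$ and $h\le r$ in this region,
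$$\int_{g(r)}^Lnh^{n-1}\sqrt{1+h'^2}\,dt\le r^n+C_1rJ,\qquad C_1=\frac{bc}{n\gamma}.$$
By Minkowski's inequality, the left side is at least $\sqrt{J^2+(r^n-a^n)^2}$. Squaring gives
$$J^2\le2a^nr^n+2C_1r^{n+1}J+C_1^2r^2J^2.$$
For $r\le r_0:=\min(R_n,1/(2C_1))$, it follows that
$$J\le C\big((ar)^{n/2}+r^{n+1}\big)\le Cr^{n-1}(\sqrt{ar}+r^2).$$

We also have $J\ge n(r/2)^{n-1}(g(r/2)-g(r))$. Hence
$$g(r/2)-g(r)\le C(\sqrt{ar}+r^2).$$
This holds trivially for $r\le a$. Sum it over $r,r/2,r/4,\dots$ ∎

**Proposition 8.** *Every unduloid satisfies:*

*(a) $L\le C$ and $M\le C$;*

*(b) $|h'(t)|\le C(r_1)$ whenever $h(t)\ge r_1>0$;*

*(c) $L\ge1/C(a_0)$ if $a\ge a_0>0$.*

*Proof.* (a) Suppose that $L_j\to\infty$. By Lemma 7 and (3.2), $r_0\le h_j\le R_N$ on $[R_N,L_j-C]$. Since $h_j$ is monotone, there are subintervals whose lengths tend to infinity and on which the oscillation of $h_j$ tends to zero.

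Centre these intervals at the origin. By Lemma 5, a subsequence converges smoothly on compact sets to a solution in a straight cylinder. By Lemmas 1 and 3, this solution is $U_n$. Inequality (2.4) with $\psi=u_t$ passes to the limit. It gives $Q\ge0$ on the cylinder, contradicting Lemma 4.

Now suppose that $M_j\to\infty$. By (3.2), $0\le g_j\le R_N$ on $[M_j/2,M_j]$. Choose subintervals with centres $r_j$, with lengths tending to infinity, and on which the oscillation of $g_j$ tends to zero. By Lemma 5, a subsequence of $g_j(r_j+\cdot)$ converges smoothly on compact sets to a constant $\rho$.

We have $u_t=0$ on $t=0$ and $u_t\to\kappa$ on $t=g_j(r)$. Since $D^2u$ is bounded, $\rho>0$. The term $(n-1)u_r/(Wr)$ in the equation tends to zero. So, in the variables $(r-r_j,t)$, the solutions on $\{|t|<g_j(r)\}$ converge to the planar strip solution $U_1(|t|)$.

By (2.4) with $\psi=u_r$, we have $Q(\phi)\ge-(n-1)\int r^{-2}\phi^2$. Divide by $r_j^{n-1}$ and pass to the limit. This gives $Q\ge0$ on the planar strip, contradicting Lemma 4 with $m=1$.

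(b) On the profile, $u_r=\kappa/\sqrt{1+h'^2}$. Parametrise the arc $\{r=h(t)\ge r_1,\ 0\le t\le L\}$ by arclength from $(M,0)$, where $u_r=\kappa$. Its length is at most $L+M\le C$, and $u_r$ is uniformly Lipschitz along it.

If (b) fails, a sequence of these functions converges to a function that starts at $\kappa$ and has a first zero. Near the corresponding boundary points, Lemmas 2(b) and 5 give a smooth local limit solution. It has $u_r\ge0$, $u_r\not\equiv0$, and $u_r=0$ at a boundary point. This contradicts (H).

(c) Let $\psi=u_t$ and $E=\Omega\cap\{0<t<L\}$, and let $\Sigma$ be the lateral boundary of $E$. By Lemma 5, $|q|\le C(a_0)$. So (2.2) gives $\int_E|\nabla\psi|^2\le C(a_0)\int_\Sigma\psi^2$. Also,
$$\gamma\int_\Sigma\psi^2=\int_E\operatorname{div}\big(\psi^2T(\nabla u)\big)\le\int_E\big(bc\,\psi^2+2|\psi||\nabla\psi|\big).$$
Hence $\int_E|\nabla\psi|^2\le C(a_0)\int_E\psi^2$.

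Every maximal segment of $E$ parallel to the axis starts on $t=0$, where $\psi=0$. Therefore $\int_E\psi^2\le L^2\int_E\psi_t^2$. Since $\psi\not\equiv0$, (c) follows. ∎

## 4. The limit of small necks

We prove Theorem A(3). Take unduloids with $a_j\to0$. By Proposition 8(a), we may assume that $L_j\to L$. Each $h_j$ falls from above $R_n$ to below $R_n/2$, so Proposition 8(b) gives $L>0$.

By Lemma 7, the $h_j$ are bounded below on compact subsets of $(-L,L)$. By Proposition 8(b) and Lemma 5, a subsequence converges there smoothly to a positive even function $h$, nonincreasing on $[0,L)$. We have $h(t)\to0$ as $t\to L$. Otherwise $h_j$ would drop between two fixed positive levels on arbitrarily short intervals, contradicting Proposition 8(b).

The limit is thus a bounded domain $D=\{|t|<L,\ r<h(t)\}$ and a function $u$ with $|\nabla u|\le\kappa$. They solve (P), except possibly at the poles $(0,\pm L)$. Near the upper pole, Lemmas 5 and 7 show that the profile has curvature at most $C/r$ and satisfies

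$$0\le L-t\le Cr^2. \tag{4.1}$$

We show that the poles are regular points. At a point of the profile with small radius $r$, let $\omega\in[0,\pi/2]$ be the angle between the tangent and the $r$-axis. By the curvature bound, this angle stays at least $\omega/2$ along an arc of length $r\omega/C$. On that arc $t$ changes by at least $r\omega^2/C$. So (4.1) gives $\omega\le C\sqrt r$.

Near the pole, $\partial D$ is therefore a graph $t=G(x)$ with
$$|\nabla G|\le C|x|^{1/2},\qquad|D^2G|\le C/|x|.$$
Let $|y|\le|x|$. Use the first bound if $|x-y|\ge\frac12|x|^{3/2}$, and the second otherwise. In both cases $|\nabla G(x)-\nabla G(y)|\le C|x-y|^{1/3}$. Hence $D$ is a $C^{1,1/3}$ domain.

Since $|\nabla u|\le\kappa$, we may modify $T(p)$ for large $|p|$ to make the equation uniformly elliptic. A bounded weak solution of such an equation, with constant Dirichlet data on a $C^{1,1/3}$ domain, belongs to $C^{1,\beta}(\overline D)$ for some $\beta>0$ [Li, Theorem 1]. So $\partial_\nu u=\kappa$ holds at the poles by continuity. By Lemma 2(a), $(D,u)$ is a smooth bounded solution of (P).

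By Serrin's theorem [Se, Theorem 2], $D$ is a ball. By Lemma 3 its radius is $R_N$. The limit does not depend on the subsequence, so the whole sequence converges. ∎

## 5. The global branch

We use Dancer's analytic global bifurcation theory, in the form given in [BT, Theorems 9.1.1 and 9.2.2]. Its combination with a preserved monotonicity pattern is familiar from water waves.

**Theorem (global bifurcation in a cone).** *Let $\mathcal X,\mathcal Y$ be Banach spaces and $\mathcal K\subset\mathcal X$ a closed cone. Let $F:\mathbb R\times\mathcal X\to\mathcal Y$ be real analytic, with $F(\lambda,0)=0$ for all $\lambda$. Assume:*

*(i) $D_\xi F$ is Fredholm of index $0$ at every zero of $F$, and closed bounded sets of zeros are compact.*

*(ii) $\ker D_\xi F(\lambda_0,0)=\mathbb R\xi_0$, and $D_\lambda D_\xi F(\lambda_0,0)\xi_0$ is not in the range of $D_\xi F(\lambda_0,0)$.*

*(iii) If $0\ne\xi\in\mathcal K\cap\ker D_\xi F(\lambda,0)$, then $\lambda=\lambda_0$ and $\xi$ is a positive multiple of $\xi_0$.*

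*(iv) The local half-branch $\xi=s\xi_0+o(s)$, $s>0$, lies in $\mathcal K$. The zeros with $\xi\in\mathcal K\setminus\{0\}$ form a relatively open subset of the zero set.*

*Then this half-branch extends to a continuous path of zeros $(\lambda(s),\xi(s))$, $s\ge0$. It satisfies $\xi(s)\in\mathcal K\setminus\{0\}$ for $s>0$, and $|\lambda(s)|+\|\xi(s)\|\to\infty$ as $s\to\infty$.*

In [BT] it is also assumed that $\lambda$ is nonconstant on the local branch. If it is constant, apply their result to $F(\lambda-\ell(\xi),\xi)$, where $\ell$ is a bounded linear functional with $\ell(\xi_0)=1$. This preserves (i)–(iv).

**Setting.** Let $R=R_n$ and $\mathcal C=\overline{B_R}\times\mathbb R/2\pi\mathbb Z$, with coordinates $(y,\tau)$. All functions are radial in $y$ and even in $\tau$. Let $\mathcal X$ consist of the pairs
$$\xi=(\zeta,\varphi)\in C^{2,\alpha}(\mathbb R/2\pi\mathbb Z)\times C^{2,\alpha}(\mathcal C),\qquad\varphi|_{\partial\mathcal C}=0,$$
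and let $\mathcal Y=C^\alpha(\mathcal C)\times C^{1,\alpha}(\partial\mathcal C)$. Given $(\lambda,\xi)$, put
$$k=e^\lambda,\qquad (x,t)=(e^{\zeta(\tau)}y,\ \tau/k),\qquad u(x,t)=U_n(|y|)+\varphi(y,\tau).$$
Thus $h(t)=Re^{\zeta(kt)}$ and $L=\pi/k$. Define
$$F(\lambda,\xi)=\big(\operatorname{div}T(\nabla u)-bu,\ \partial_\nu u-\kappa\big),$$
pulled back to $\mathcal C$. Since $\nabla_x=e^{-\zeta}\nabla_y$ and $\partial_t=k(\partial_\tau-\zeta'\,y\cdot\nabla_y)$, the map $F$ is analytic on all of $\mathbb R\times\mathcal X$. Its zeros are periodic tubes. Let
$$\mathcal K=\{(\zeta,\varphi):\zeta'\le0\text{ on }[0,\pi]\}.$$

**Verification of (i).** At a zero of $F$, put $\psi=\dot\varphi-\dot\zeta\,ru_r$. The function $ru_r$ is smooth, and it is positive on the boundary. So $(\dot\zeta,\dot\varphi)\mapsto\psi$ is an isomorphism from $\mathcal X$ onto the symmetric functions in $C^{2,\alpha}(\mathcal C)$.

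The function $\psi$ is the variation of $u$ at a fixed point $(x,t)$, and the normal displacement of the boundary is $-\psi/\kappa$. Therefore

$$D_\xi F\,(\dot\zeta,\dot\varphi)=(\mathcal L\psi,\ \partial_\nu\psi-q\psi). \tag{5.1}$$

This is a compact perturbation of the invertible Neumann problem for $\mathcal L$, so it has index $0$.

On a bounded set of zeros, $L$, $1/L$, $h$, $1/h$ and $h'$ are bounded. Lemma 5 and the relation $h'=-u_t/u_r$ then bound all derivatives of $u$ and $h$. This gives compactness.

**Verification of (ii) and (iii).** At $\xi=0$, expand $\psi$ in a cosine series. The $j$-th mode contributes to the kernel exactly when $\sigma(jk)=0$. By Lemma 4, the kernel is trivial unless $jk=k_*$ for some $j\ge1$. In that case it is spanned by $\psi=\Psi_{k_*}\cos j\tau$, for which $\dot\zeta$ is a nonzero multiple of $\cos j\tau$.

Take $\lambda_0=\log k_*$, and normalise $\xi_0$ by $\dot\zeta=\cos\tau$. Then (iii) holds, because $\cos j\tau$ is not monotone on $[0,\pi]$ for $j\ge2$.

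For the kernel element $\psi$ at $\lambda_0$, the $\lambda$-derivative of (5.1) is $(-2k_*^2W^{-1}\psi,\,0)$. By Green's formula, every pair $(f,0)$ in the range satisfies $\int f\psi=0$. This proves (ii).

**Verification of (iv).** On the local branch, $\zeta=s\cos\tau+o(s)$ in $C^2$. Since $\zeta'(0)=\zeta'(\pi)=0$, we get $\xi\in\mathcal K$ for small $s>0$.

A zero with constant $\zeta$ has $\xi=0$, by Lemmas 1 and 3. So Lemma 6 applies to every zero with $\xi\in\mathcal K\setminus\{0\}$. It gives $\zeta'<0$ on $(0,\pi)$ and $\zeta''(0)<0<\zeta''(\pi)$. These conditions are open among even periodic $C^2$ functions.

**Proof of Theorem A.** The bifurcation theorem and Lemma 6 give the path in (1).

By Proposition 8 and Lemma 5, the unduloids with $a\ge a_0$ form a bounded subset of $\mathbb R\times\mathcal X$, for each $a_0>0$. Hence the neck tends to $0$ along the path. By continuity it takes every value in $(0,R_n)$, and by (3.2) no other value is possible. This proves (2).

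Part (3) was proved in Section 4. Sharpness is Lemma 3(c). ∎

## 6. Classification in the plane

Now $N=2$. Call a solution a *symmetric band* if
$$\Omega=\{t\in I,\ |x|<h(t)\}\qquad\text{and}\qquad u_x>0\ \text{ on }\overline\Omega\cap\{x>0\}.$$
Here $I$ is an unbounded open interval, and $h$ is smooth and positive on $I$. If $I$ has a finite endpoint, we require $h\to0$ there. Periodic tubes are symmetric bands.

The next lemma adapts the tilted reflection of Korevaar, Kusner and Solomon [KKS]. See [RS] for related results on semilinear equations.

**Lemma 9.** *An unbounded solution contained in $\{|x|<d\}$ is a translate of a symmetric band.*

*Proof.* Extend $u$ by $c$ outside $\Omega$. Let $\ell$ be a line with unit normal $e$ pointing to its positive side, and let $p^\ell$ be the reflection of $p$ in $\ell$. Say that $\ell$ *fails* at $p\in\overline\Omega$ if either

- $p$ is on the open positive side and $u(p^\ell)\ge u(p)$, or
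- $p\in\ell$ and $u_e(p)\le0$, the derivative being taken from inside $\Omega$.

The set of failing pairs $(\ell,p)$ is closed. We use the local step of Serrin's reflection argument [Se]:

**(S)** *Suppose that $\ell$ fails at $p$, and that $u(p'^\ell)\le u(p')$ for all $p'$ near $p$ on the positive side. Then $\Omega$ is symmetric about $\ell$.*

Indeed, $u$ and its reflection agree on an open set. This follows from the strong maximum principle if $p\in\Omega\setminus\ell$, from Hopf's lemma if $p$ lies on exactly one of $\ell$ and $\partial\Omega$, and from Serrin's corner argument if $p$ lies on both. Then (U) applies.

We may assume that $\{t=0\}$ meets $\Omega$. Let $\Sigma=\overline\Omega\cap\{t=0\}$. Let $\ell_{\lambda,\varepsilon}=\{x-\varepsilon t=\lambda\}$, with positive side $\{x-\varepsilon t>\lambda\}$. Let $\lambda_0$ be the largest $\lambda$ for which $\ell_{\lambda,0}$ fails at a point of $\Sigma$.

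Fix $\lambda_1>\lambda_0$. By compactness, for small $\varepsilon>0$ no line $\ell_{\lambda,\varepsilon}$ with $\lambda\ge\lambda_1$ fails on $\Sigma$. We claim that none of these lines fails in $\{t\ge0\}$.

Otherwise, the failing pairs $(\lambda,p)$ form a nonempty compact set, because they satisfy $0\le\varepsilon t\le d-\lambda$. Choose one with largest $\lambda$. Its point $p$ has $t>0$, and the inequality required in (S) holds by continuity from larger $\lambda$. So $\Omega$ is symmetric about a tilted line. It then lies in two nonparallel strips and is bounded, a contradiction.

Let $\varepsilon\to0$, and argue in the same way in $\{t\le0\}$ with $\varepsilon<0$. Letting $\lambda_1\to\lambda_0$, we obtain
$$u(2\lambda-x,t)\le u(x,t)\qquad\text{for all }x\ge\lambda\ge\lambda_0,\ t\in\mathbb R.$$
By (S), $\Omega$ is symmetric about $x=\lambda_0$. Translate so that $\lambda_0=0$.

Then $u$ is nondecreasing in $x\ge0$, so the slices of $\Omega$ are intervals $(-h(t),h(t))$. By (H), $u_x>0$ on $\overline\Omega\cap\{x>0\}$. So $\partial\Omega$ is locally a smooth graph over the $t$-axis wherever $x>0$. It follows that $h$ is smooth and tends to $0$ at a finite endpoint of its interval of definition. ∎

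The main step is that a symmetric band is determined by $(h,h')$ at one point, as if $h$ solved a second-order ODE.

**Lemma 10.** *Let $(\Omega_1,u_1)$ be a symmetric band and $(\Omega_2,u_2)$ a periodic tube. If $h_1(t_0)=h_2(t_0)$ and $h_1'(t_0)=h_2'(t_0)$ for some $t_0\in I_1$, then the two solutions coincide.*

*Proof.* Suppose they are distinct. Let $m=\min(h_1,h_2)$ and
$$G=\{t\in\overline{I_1},\ 0\le x\le m(t)\}.$$
Call the curve $x=m(t)$ the *top* of $G$. Put $w=u_1-u_2$. A *nodal domain* is a component of $\{w\ne0\}$ in $G$. It is relatively open in $G$.

Define $Z_i(t,z)>0$ by $u_i(Z_i,t)=c+z$, for $u_i(0,t)-c<z\le0$. Both functions solve (2.1) with $\beta_0=bc$ and $\beta_1=b$. Where both are defined, $Y=Z_2-Z_1$ therefore satisfies

$$\operatorname{div}(\bar A\nabla Y)=0\quad(z<0),\qquad \bar A\nabla Y\cdot e_z=0\quad(z=0). \tag{6.1}$$

Here $\bar A=\int_0^1DT(\nabla Z_1+s\nabla Y)\,ds$ is symmetric, positive definite and analytic.

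*Step 1: every nodal domain $V$ meets the top at a point with $x>0$.* Suppose $V$ misses the top. Then the union of $V$ and its mirror image in the axis is an open set, and $w=0$ on its boundary. Lemma 1 gives $w=0$ on $V$, which is absurd. So $V$ meets the top. Being relatively open, it does so at a point with $x>0$.

*Step 2: no nodal domain $V$ has compact closure in $G\cap\{x>0\}$.* Suppose one does. This step is symmetric in the two solutions, so assume $w>0$ on $V$. On $\overline V$ we have $u_2\le u_1\le c$. So the function
$$f(x,t)=Y\big(t,\,u_1(x,t)-c\big)=Z_2\big(t,\,u_1(x,t)-c\big)-x$$
is defined and continuous on $\overline V$. It is positive on $V$ and vanishes on the nonempty set $\overline V\setminus V$. Hence it attains its maximum in $V$.

At every point of $V$ we have $u_2<c$, so $G$ coincides locally with $\overline{\Omega_1}$. A maximum point of $f$ thus gives a local maximum of $Y$ in $\{z\le0\}$. By (6.1), the strong maximum principle and Hopf's lemma, $Y$ is constant nearby. Since $V$ is connected, $f$ is a positive constant on $V$. This contradicts its vanishing on $\overline V\setminus V$.

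*Step 3: the sign pattern at $p=(h_1(t_0),t_0)$.* At $(t_0,0)$ we have $Y=Y_t=0$. The boundary condition in (6.1) then gives $Y_z=0$. By (U), $Y$ does not vanish identically near this point. So its leading homogeneous Taylor polynomial has degree $j\ge2$.

This polynomial solves (6.1) with frozen coefficients. After a linear change of variables, it is harmonic in a half-plane with zero Neumann data. In polar coordinates it is a nonzero multiple of $\rho^j\cos j\theta$, with $0\le\theta\le\pi$. So there are three short segments from $(t_0,0)$ into $\{z<0\}$ on which $Y$ has alternating signs.

The map $(t,z)\mapsto(\min(Z_1,Z_2),t)$ is a homeomorphism from a half-neighbourhood of $(t_0,0)$ onto a neighbourhood of $p$ in $G$. It carries the sign of $Y$ to the sign of $w$. We obtain three arcs $\gamma_1,\gamma_2,\gamma_3$ from $p$ into the interior of $G$, with $\gamma_2$ between the other two. Away from $p$, the function $w$ has one sign on $\gamma_2$ and the opposite sign on $\gamma_1$ and $\gamma_3$.

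*Step 4: conclusion.* By Step 1, the nodal domain containing $\gamma_2\setminus\{p\}$ contains a top point $p'$ with $x>0$. We have $p'\ne p$ because $w(p)=0$. Join $p$ to $p'$ by a simple arc $\Gamma$ that starts along $\gamma_2$ and, apart from its endpoints, lies in the interior of this nodal domain.

The arc $\Gamma$ and the part of the top between $p$ and $p'$ bound a compact region in $G\cap\{x>0\}$. The arcs $\gamma_1$ and $\gamma_3$ leave $p$ on opposite sides of $\Gamma$, so one of them enters this region. Its nodal domain cannot meet $\Gamma$, and is therefore contained in the region. This contradicts Step 2. ∎

**Proof of Theorem B.** Consider the closed phase curves
$$\Gamma_s=\{(h_s(t),h_s'(t)):|t|\le L_s\}$$
along the path of Theorem A. They depend continuously on $s$, and $\Gamma_0$ is a single point. For $s>0$, the curve $\Gamma_s$ is a Jordan curve made of two graphs over the interval from the neck to the bulge.

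The limit profile in Theorem A(3) satisfies $h^2(1+h'^2)=R_2^2$. So each point of
$$\mathcal R=\{(r,v):r>0,\ r^2(1+v^2)<R_2^2\}$$
is enclosed by $\Gamma_s$ for large $s$. By homotopy invariance of the winding number, each point of $\mathcal R$ lies on some $\Gamma_s$.

Take an unbounded solution contained in a strip. By Lemma 9, after a rigid motion it is a symmetric band, with profile $h$ on an interval $I$. If $(h(t),h'(t))\in\mathcal R$ for some $t$, Lemma 10 shows that it is a translate of a member of the path.

Otherwise $h^2(1+h'^2)\ge R_2^2$ throughout $I$. Wherever $h<R_2$, the function $f=\sqrt{R_2^2-h^2}$ then satisfies $0<f<R_2$ and $|f'|\ge1$. Moving in the direction in which $f$ increases, we must reach an endpoint of $I$ within distance $R_2$. Since $I$ is unbounded, $h\ge R_2$ on a half-line. So $\Omega$ contains a disc of radius $R_2$, contradicting Lemma 3(b). This proves the first assertion.

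By Lemma 10, an unduloid is determined by its neck, and also by its bulge. The map sending $s$ to the neck of $h_s$ is a continuous proper surjection $[0,\infty)\to(0,R_1]$, hence a quotient map. So the solution depends continuously on $a$.

The bulge is thus a continuous injective function of $a$, and is therefore strictly monotone. It exceeds $R_1$, tends to $R_1$ as $a\to R_1$, and tends to $R_2$ as $a\to0$. ∎
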